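\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Disconnecting graphs in association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a graph of large valency $k$ in a primitive symmetric association scheme cannot be split into two large pieces by deleting $O(k)$ vertices. For an absolute constant $c>0$, after any $k(\log k)^c$ vertices are deleted, all but $o(k)$ of the remaining vertices lie in one component. This fails for $c=2$. In an arbitrary symmetric scheme, a cut of size $O(k)$ with two sides of size $\Omega(k)$ exists only if the graph is a quasirandom blow-up of a graph of bounded valency. It follows that Brouwer's bound $2k-\lambda-2$ for cuts with non-singleton components holds up to $o(k)$ in every primitive scheme. It holds exactly in every scheme if $k$ is large and any two vertices have at most $(1/2-\varepsilon)k$ common neighbors.
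\end{abstract}

\section{Introduction}

A symmetric association scheme (a \emph{scheme} from now on) on a finite set $V$ is a partition of $V\times V$ into symmetric relations, one of which is the diagonal, with the following property. For any relations $Q,R,U$, the number $p^U_{QR}$ of vertices $z$ with $(x,z)\in Q$ and $(z,y)\in R$ is the same for all $(x,y)\in U$. Each relation other than the diagonal is a regular graph on $V$, which we call a \emph{graph in the scheme}. The scheme is \emph{primitive} if all these graphs are connected. Examples of graphs in schemes are strongly regular graphs, the distance graphs of distance-regular graphs, and the undirected Cayley graphs defined by a conjugacy class and its inverse. A scheme need not have any nontrivial automorphism.

In this paper, we describe the ways in which such a graph can be disconnected by a set whose size is a bounded multiple of the valency $k$. Brouwer and Mesner \cite{BM} proved that connected strongly regular graphs are $k$-connected, and Brouwer and Koolen \cite{BK} extended this to distance-regular graphs. Brouwer \cite{Br} conjectured the same for all connected graphs in schemes. After partial results in \cite{EP,KM} and a proof of the edge version by Sun, Yang and Xu \cite{SYX}, this was recently established by Li and Zhang \cite{LZ}.

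Brouwer \cite{Br} also asked what happens beyond $k$. Suppose that each edge lies in $\lambda$ triangles, so that it has $2k-\lambda-2$ neighbors. He conjectured that a strongly regular graph cannot be disconnected into non-singleton components by fewer vertices than this; we refer to this bound as Brouwer's Conjecture. He also asked for a lower bound, superlinear in $k$, for disconnecting sets that contain at most a fixed fraction of each neighborhood. Cioab\u{a}, Kim and Koolen \cite{CKK} found counterexamples to the conjecture, among them the triangular graphs. Cioab\u{a}, Koolen and Li \cite{CKL} proved it when $\max(\lambda,\mu)\le k/4$. Zhang and Li \cite{ZL} recently proved it when $\max(\lambda,\mu)<k/2$, and showed that it fails by at most one vertex when $\lambda<k/2$. These proofs use the fact that the graph has three eigenvalues. We are not aware of a comparable result for general schemes.

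Our main result (Theorem \ref{primitive}) says that in a primitive scheme of large valency, a disconnecting set with at most $k(\log k)^{c}$ vertices cannot separate two sets of size $k/(\log k)^{c}$, where $c=1/250$. No assumption is made on the diameter, the number of relations or the intersection numbers. This gives the superlinear bound for all primitive schemes, and Kneser graphs show that a power of $\log k$ is the correct gain. For arbitrary schemes, we prove that every cut of size $O(k)$ with two sides of size $\Omega(k)$ comes from a quotient of bounded valency, of which the graph is a quasirandom blow-up (Theorem \ref{structure}). We deduce that Brouwer's Conjecture is true up to $o(k)$ in all primitive schemes (Theorem \ref{asymptotic}). We also deduce that it is exactly true in all schemes when $\max(\lambda,\mu)\le(1/2-\varepsilon)k$ and $k$ is large (Theorem \ref{exact}); the constant $1/2$ is best possible.

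Structure theorems of this kind are known when there is a transitive group. See van den Heuvel and Jackson \cite{HJ} for edge cuts, DeVos and Mohar \cite{DM} for vertex cuts in graphs of large diameter, and Breuillard, Green and Tao \cite{BGT} for approximate groups. Our substitute for the group is a martingale estimate for random walks in a scheme (Proposition \ref{walk}). It shows that if the neighborhoods are approximately invariant under a relation, then most of their spectrum is exactly invariant. We combine it with the sampling method of Croot and Sisask \cite{CS}.

For background on schemes, see \cite[Chapter 2]{BCN}. Throughout the paper, $G=(V,T)$ is a connected graph of valency $k$ in a scheme on $v$ vertices. We write $\lambda$ for the number of common neighbors of two adjacent vertices, and $\mu$ for the largest number of common neighbors of two distinct non-adjacent vertices. The set of vertices outside $X$ with a neighbor in $X$ is $N(X)$, and $e(X,Y)$ is the number of adjacent pairs in $X\times Y$. A \emph{separation} is a partition $(A,S,B)$ of $V$ with $A,B\neq\emptyset$ and $e(A,B)=0$. We put $a=|A|$, $b=|B|$, $s=|S|$ and assume that $a\le b$. Logarithms are natural.

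For a relation $R$ of valency $k_R$, let $R(x)=\{y:(x,y)\in R\}$, and let $P_R$ be the adjacency matrix of $R$ divided by $k_R$. We abbreviate $P_T$ to $P$. These matrices span the commutative Bose--Mesner algebra. Let $E_0,E_1,\dots$ be its minimal idempotents, where $E_0$ projects onto the constant vectors. Write $P_RE_j=\varphi_j(R)E_j$, so that $|\varphi_j(R)|\le1$. Then
\begin{equation}\label{entries}
E_j(x,y)=\frac{\tr E_j}{v}\,\varphi_j(R)\qquad\text{for }(x,y)\in R.
\end{equation}
Put
\[
\tau_j=\varphi_j(T),\qquad w_j=\frac{k\,\tau_j^2\tr E_j}{v},\qquad \omega=\sum_j w_j\tau_j^2 .
\]
The numbers $k\tau_j$ are the eigenvalues of $G$. We have $\sum_jw_j=kP^2(x,x)=1$ and $w_0=k/v$.

Any set of relations \emph{generates} a partition $H$ of $V$, namely the partition into the connected components of their union. We call $H$ a \emph{system} (of imprimitivity), and we allow the two trivial partitions. Let $J(H)$ be the set of those $j$ with $\varphi_j(R)=1$ for every generator $R$. A vector is constant on the classes of $H$ if and only if it is fixed by $P_R$ for every generator $R$. Hence $E_H=\sum_{j\in J(H)}E_j$ is the matrix that averages over each class. It has constant diagonal, so all classes have the same size. Define
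\[
\rho(H)=\sum_{j\in J(H)}w_j,\qquad \nu(H)=\sum_{j\notin J(H)}w_j\tau_j^2,
\]
and note that
\begin{equation}\label{rhonu}
\rho(H)\ge\omega-\nu(H).
\end{equation}
For the system generated by a single relation $R$, we write $E_R$ and $\nu(R)$. Adding a generator $R$ to $H$ increases $\nu(H)$ by at most $\nu(R)$. Two classes, possibly equal, are \emph{linked} if some edge of $G$ joins them. We begin with three lemmas.

\begin{lemma}\label{linked}
Let $H$ be a system with classes of size $m$, and let $\rho=\rho(H)$. Every vertex has exactly $\rho m$ neighbors in each class linked to its own. Thus every class is linked to exactly $d=k/(\rho m)$ classes.
\end{lemma}
\begin{proof}
The $(x,y)$-entry of $kPE_H$ is the number of neighbors of $x$ in the class of $y$, divided by $m$. This matrix lies in the Bose--Mesner algebra. It is therefore symmetric, so its entries depend only on the classes of $x$ and $y$, and it takes a single value $\rho'$ on $T$. Hence it equals $\rho'$ on linked pairs of classes and $0$ elsewhere. Each row has sum $k$, so the squares of its entries add up to $k\rho'$. They also add up to $k^2(P^2E_H)(x,x)=k\rho$.
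\end{proof}

\begin{lemma}\label{mixing}
Let $F=\sum_{j\in J}E_j$ for a set $J$ of indices. If the vector $f$ is supported on $U\subseteq V$, then
\[
\|FPf\|^2\le\Big(\frac{|U|}{k}\sum_{j\in J}w_j\tau_j^2\Big)^{1/2}\|f\|^2 .
\]
In particular, for any system $H$ and any $X,Y\subseteq V$,
\begin{equation}\label{mix}
\big|e(X,Y)-k\,\one_X^{\top}PE_H\one_Y\big|\le k\sqrt{|X||Y|}\,\Big(\frac{|X|\,\nu(H)}{k}\Big)^{1/4}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\|FPf\|^2=f^{\top}FP^2f$. This is at most $\|f\|^2$ times the Frobenius norm of the principal submatrix of $FP^2$ on $U$. The squares of the entries in a row of $FP^2$ add up to $(FP^4)(x,x)=\frac1k\sum_{j\in J}w_j\tau_j^2$. For \eqref{mix}, take $F=I-E_H$ and $f=\one_X$, and apply the Cauchy--Schwarz inequality.
\end{proof}

The proof of the next lemma uses the averaging over balls of Babai and Szegedy \cite{BS} and of Coulhon and Saloff-Coste \cite{CSC}.

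\begin{lemma}\label{doubling}
Let $K\ge1$ and $L=28K$. Suppose that $G$ has a separation with $s\le Kk$ and $a\ge k/K$. Then there are sets $X,W\subseteq V$ such that
\begin{equation}\label{XW}
|X|\ge k/L,\qquad |W|\le Lk,\qquad N(x)\subseteq W\ \text{ for all }x\in X.
\end{equation}
Moreover, $\omega\ge L^{-3}$.
\end{lemma}
\begin{proof}
For a relation $R$, let $\partial(R)=\sum_{x\in A}|R(x)\setminus A|/k_R$. This is $v/2$ times the probability that a uniformly random pair in $R$ has exactly one entry in $A$. We have $\partial(T)=e(A,S)/k\le s$. All pairs in $R$ are at the same distance $i$ in $G$. If $i\ge1$, there is a relation $Q$ at distance $i-1$ with $p^R_{QT}>0$. Choose $(x,y)\in R$ uniformly, and then choose $z\in Q(x)\cap N(y)$ uniformly. The pairs $(x,z)$ and $(z,y)$ are uniform in $Q$ and $T$, so $\partial(R)\le\partial(Q)+\partial(T)$. By induction, $\partial(R)\le is$.

Let $\beta_i$ be the number of vertices in a ball of radius $i$ in $G$. As $2a\le v$, there is a least $i$ with $\beta_i\ge2a$. Summing $k_R\partial(R)$ over the relations at distance at most $i$ gives $a(\beta_i-a)\le\beta_i\,is$, and hence $a\le2is$. If $i\le2$, then $a\le4s$, and we take $X=A$ and $W=A\cup S$.

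If $i\ge3$, take a geodesic $x_0,\dots,x_i$, which exists because $\beta_{i-1}<\beta_i$. The balls of radius $2$ around the vertices $x_{5q}$ with $0\le5q\le i-3$ are disjoint and lie within distance $i-1$ of $x_0$. There are at least $i/7$ of them, so $i\beta_2/7\le\beta_{i-1}<2a\le4is$. Thus $\beta_2\le28s$. We take $X=N(x_0)$, and for $W$ the ball of radius $2$ around $x_0$.

Finally, $P\one_X$ is supported on $W$ and has sum $|X|$. Lemma \ref{mixing} with $F=I$ gives $|X|^2/|W|\le\|P\one_X\|^2\le(|X|\omega/k)^{1/2}|X|$. Therefore $\omega\ge k|X|/|W|^2\ge L^{-3}$.
\end{proof}

\section{Approximate invariance and exact invariance}

In this section, we show that \eqref{XW} produces many relations $R$ for which $\nu(R)$ is small. The main step is the following proposition. Its proof shows that a random walk whose steps are short, but nonzero, in the eigenspace of a large eigenvalue of $G$ cannot spend much time in the neighborhood of a vertex.

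\begin{prop}\label{walk}
There is an absolute constant $C_0$ with the following property. If $R$ is a relation and $j$ is an index with $\tau_j\ne0$ and $\ell=1-\varphi_j(R)>0$, then
\[
\sum_{i:\ \varphi_i(R)\ge1-\ell}w_i\ \le\ \frac{C_0\,\ell^{1/7}}{\tau_j^2}.
\]
\end{prop}
\begin{proof}
The left side is at most $1$, so we may assume that $\ell\le1/2$. Put
\[
\tau=\tau_j,\qquad\psi=1-\ell,\qquad r=\sqrt{2\ell},\qquad n=\lfloor1/(2\ell)\rfloor .
\]
Then $n\ge1/(4\ell)$ and $\psi^n\ge1-n\ell\ge1/2$. Fix a vertex $o$. Let $X_0,X_1,\dots$ be the simple random walk along $R$, where $X_0$ is uniform in $N(o)$. Let $Z$ be the expected number of times $t<n$ with $X_t\in N(o)$. The probability that $X_t\in N(o)$ equals $k(PP_R^tP)(o,o)=\sum_iw_i\varphi_i(R)^t$. Since $\sum_{t<n}z^t\ge0$ for all $z\in[-1,1]$, we obtain
\begin{equation}\label{Zlower}
Z\ \ge\ \frac n2\sum_{i:\ \varphi_i(R)\ge\psi}w_i\ \ge\ \frac1{8\ell}\sum_{i:\ \varphi_i(R)\ge\psi}w_i .
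\end{equation}
It remains to bound $Z$ from above.

Let $\hat x$ be column $x$ of $E_j$, scaled to unit length. By \eqref{entries}, $\langle\hat x,\hat y\rangle=\varphi_j(U)$ whenever $(x,y)\in U$. Also $\avg_{x'\in R(x)}\hat x'=\psi\hat x$. Define $f(x)=\langle\hat o,\hat x\rangle$. Then $|f|\le1$, $f=\tau$ on $N(o)$, and $\avg_{x'\in R(x)}f(x')=\psi f(x)$. For $x'\in R(x)$ we have
\begin{equation}\label{jump}
|f(x')-\psi f(x)|\le\|\hat x'-\psi\hat x\|=\sqrt{1-\psi^2}\le r .
\end{equation}
Let $\sigma(x)\le r$ be the standard deviation of $f$ on $R(x)$. If $(o,x)\in U$, then
\[
\sigma(x)^2=\frac1{k_R}\sum_Qp^U_{QR}\big(\varphi_j(Q)-\psi\varphi_j(U)\big)^2 .
\]
This has two consequences. First, $\sigma$ takes a constant value $\gamma$ on $N(o)$. Second, as $U$ is symmetric, we may interchange $o$ and $x$ and write
\[
\sigma(x)^2=\avg_{o'\in R(o)}\langle\hat o'-\psi\hat o,\hat x\rangle^2 .
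\]
So $\sigma(x)$ is a fixed seminorm evaluated at $\hat x$. The triangle inequality yields
\begin{equation}\label{submart}
\avg_{x'\in R(x)}\sigma(x')\ge\psi\,\sigma(x).
\end{equation}
We set $u=\ell^{2/3}$ and distinguish two cases.

{\bf Case 1.} $\gamma\ge u$.

We use a discrete form of Tanaka's formula for local time. For every vertex $x$,
\[
\avg_{x'\in R(x)}|f(x')-\tau|\ge|\psi f(x)-\tau|\ge|f(x)-\tau|-\ell .
\]
If $x\in N(o)$, then $f(x)=\tau$, and \eqref{jump} gives the stronger bound
\[
\avg_{x'\in R(x)}|f(x')-\tau|\ge\avg_{x'\in R(x)}|f(x')-\psi\tau|-\ell\ge|f(x)-\tau|+\frac{\gamma^2}{r}-\ell .
\]
Summing over the first $n$ steps, we get $2\ge\mathbb E|f(X_n)-\tau|\ge Z\gamma^2/r-n\ell$. Hence $Z\le5r/(2u^2)\le4\ell^{-5/6}$.

{\bf Case 2.} $\gamma<u$.

We divide the walk into rounds. The first round begins at time $0$. A round ends as soon as $\sigma(X_t)>4u$, and the next one begins when the walk returns to $N(o)$. Since $\sigma<u$ on $N(o)$, every visit to $N(o)$ occurs in some round, strictly before its end.

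By \eqref{submart}, $Y_t=\psi^{-t}\sigma(X_t)$ is a submartingale. For $t\le n$ we have $Y_t\le2r$. In this range, $Y_t<2u$ when a round begins and $Y_t>4u$ when it ends. Doob's upcrossing inequality (see \cite[Chapter 4]{Du}) says that the expected number of upcrossings of $[2u,4u]$ by time $n$ is at most $\mathbb E(Y_n-2u)^+/(2u)\le r/u$. So the expected number of rounds that begin before time $n$ is at most
\begin{equation}\label{rounds}
1+r/u\le3\ell^{-1/6}.
\end{equation}

Now consider one round. By the strong Markov property, we may suppose that it begins at time $0$ at a given vertex of $N(o)$. Let $t_*$ be the time at which it ends. The process $M_t=\psi^{-t}f(X_t)$ is a martingale with $M_0=\tau$. For $t<\min(t_*,n)$, the conditional variance of $M_{t+1}-M_t$ is $\psi^{-2(t+1)}\sigma(X_t)^2\le64u^2$. Therefore
\[
\mathbb E\big(M_{\min(t,t_*)}-\tau\big)^2\le64u^2t\qquad(t\le n).
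\]
If $t<t_*$ and $X_t\in N(o)$, then $|M_t-\tau|=|\tau|(\psi^{-t}-1)\ge|\tau|\ell t$. For $1\le t\le n$, Chebyshev's inequality bounds the probability of this event by $64u^2/(\tau^2\ell^2t)$. Thus the expected number of visits to $N(o)$ in the first $n$ steps of the round is at most
\[
1+\frac{64u^2(1+\log n)}{\tau^2\ell^2}\le\frac{65\,\ell^{-2/3}(1+\log n)}{\tau^2}.
\]
Multiplying by \eqref{rounds}, we get $Z\le195\,\ell^{-5/6}(1+\log n)/\tau^2$.

This last bound holds in both cases. By \eqref{Zlower}, the sum in the proposition is at most $1560\,\ell^{1/6}(1+\log(1/\ell))/\tau^2$. The proposition follows, because $\ell^{1/42}(1+\log(1/\ell))\le42$.
\end{proof}

For a relation $R$, define
\[
\Delta(R)=\sum_jw_j\tau_j^2\big(1-\varphi_j(R)\big).
\]
This quantity is small when most of the $\varphi_j(R)$ are close to $1$, while $\nu(R)$ is small only when most of them are equal to $1$. Proposition \ref{walk} shows that the first condition implies the second.

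\begin{corollary}\label{rigid}
For every relation $R$, we have $\nu(R)\le C_1\Delta(R)^{1/15}$, where $C_1=C_0+2$.
\end{corollary}
\begin{proof}
Let $\delta=\Delta(R)^{1/15}$. If $\delta=0$, then $\nu(R)=0$, so assume that $\delta>0$. Recall that $\nu(R)$ is the sum of $w_j\tau_j^2$ over all $j$ with $\varphi_j(R)<1$. The indices with $\tau_j^2\le\delta$ contribute at most $\delta$. Those with $1-\varphi_j(R)\ge\delta^{14}$ contribute at most $\Delta(R)/\delta^{14}=\delta$. If any indices remain, apply Proposition \ref{walk} to one of them for which $\varphi_j(R)$ is smallest. This shows that together they contribute at most $C_0\delta^2/\delta=C_0\delta$.
\end{proof}

The next proof is the sampling argument of Croot and Sisask \cite{CS}, which does not need a group.

\begin{prop}\label{cluster}
Suppose that $X$ and $W$ satisfy \eqref{XW}. Let $\eta>0$ and $q=\lceil4(C_1/\eta)^{15}\rceil$. There is a set $Y\subseteq X$ with $|Y|\ge k/(2L^{q+1})$ such that $\nu(R)\le\eta$ for every relation $R$ that meets $Y\times Y$.
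\end{prop}
\begin{proof}
Let $g_y$ be column $y$ of $\sqrt k\,P$; it is a unit vector. Let $h_x=\avg_{y\in N(x)}g_y$, which is column $x$ of $\sqrt k\,P^2$. For $(x,x')\in R$, equation \eqref{entries} gives
\[
\|h_x-h_{x'}\|^2=2k\big(P^4(x,x)-P^4(x,x')\big)=2\Delta(R).
\]
Call a tuple $(y_1,\dots,y_q)$ \emph{good} for $x$ if $\|h_x-\frac1q\sum_ig_{y_i}\|^2\le2/q$. For a uniformly random tuple in $N(x)^q$, the left side has expectation at most $1/q$. So for each $x\in X$, at least $k^q/2$ tuples in $W^q$ are good. Hence some tuple is good for all vertices of a set $Y\subseteq X$ with
\[
|Y|\ge\frac{|X|k^q}{2|W|^q}\ge\frac k{2L^{q+1}}.
\]
For $x,x'\in Y$ we have $\|h_x-h_{x'}\|^2\le8/q$. The relation $R$ containing $(x,x')$ therefore has $\Delta(R)\le4/q$, and Corollary \ref{rigid} gives $\nu(R)\le\eta$.
\end{proof}

\section{Disconnecting graphs in primitive schemes}

We can now prove our main result. From here on, $c=1/250$.

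\begin{theorem}\label{primitive}
There is an absolute constant $k_0$ such that the following holds. Let $G$ be a graph of valency $k\ge k_0$ in a primitive scheme, and let $(A,S,B)$ be a separation of $G$. If $|S|\le k(\log k)^c$, then
\[
\min(|A|,|B|)<\frac k{(\log k)^c}.
\]
\end{theorem}
\begin{proof}
Let $K=(\log k)^c$ and $L=28K$, and suppose that $a\ge k/K$. By Lemma \ref{doubling}, there are sets satisfying \eqref{XW}, and $\omega\ge L^{-3}$. Apply Proposition \ref{cluster} with $\eta=L^{-16}$. Then $q=O(K^{240})$, so
\[
\log(2L^{q+1})=O\big((\log k)^{24/25}\log\log k\big).
\]
For large $k$, this is less than $\log k$, and so $|Y|\ge2$. Thus some relation $R$ other than the diagonal has $\nu(R)\le L^{-16}$.

The scheme is primitive, so $R$ generates the system with one class, and $E_R=E_0$. By \eqref{rhonu},
\[
k/v=w_0\ge L^{-3}-L^{-16}\ge L^{-3}/2 .
\]
Since $e(A,B)=0$, inequality \eqref{mix} gives $ab/v\le\sqrt{ab}\,(a\nu(R)/k)^{1/4}$. As $a\le\sqrt{ab}$, it follows that
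\[
\nu(R)\ge\Big(\frac ak\Big)^3\Big(\frac kv\Big)^4\ge\frac{L^{-15}}{16}>L^{-16},
\]
a contradiction.
\end{proof}

\begin{corollary}\label{giant}
Let $G$ be a graph of valency $k\ge k_0$ in a primitive scheme, let $K=(\log k)^c$, and let $S\subseteq V$.
\begin{enumerate}[(i)]
\item If $|S|\le Kk$, then all but at most $3k/K$ vertices of $G\setminus S$ lie in one component.
\item If $G\setminus S$ is disconnected and every vertex outside $S$ has at most $(1-1/K)k$ neighbors in $S$, then $|S|>Kk$.
\item For any vertex $x$, either more than $Kk$ vertices are at distance $2$ from $x$, or fewer than $k/K$ vertices are at distance greater than $2$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) If some component has at least $k/K$ vertices, apply the theorem to that component and the union of the others. If not, and if more than $3k/K$ vertices remain, then the components can be divided into two groups with at least $k/K$ vertices each, contrary to the theorem.

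(ii) Every component of $G\setminus S$ has more than $k/K$ vertices.

(iii) The vertices at distance $2$ from $x$ separate $\{x\}\cup N(x)$ from the rest.
\end{proof}

Part (ii) is the superlinear bound mentioned in the introduction. The following example shows that the power of $\log k$ cannot be replaced by a faster growing kind of function, even if both sides are required to be connected and to have at least $k$ vertices.

\begin{prop}\label{kneser}
There are graphs of arbitrarily large valency $k$ in primitive schemes that have a separation with $|S|\le k(\log k)^2$, in which $A$ and $B$ induce connected subgraphs with at least $k$ vertices.
\end{prop}
\begin{proof}
Let $r$ be large and $n=\lfloor r^2/(2\log r)\rfloor$. The Kneser graph $K(n,r)$ joins two $r$-subsets of $\{1,\dots,n\}$ when they are disjoint. It is a graph in the Johnson scheme, which is primitive since $n>2r$. Here $v=\binom nr$ and $k=\binom{n-r}r$. We have
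\[
\log(k/v)=-r^2/n+O(r^3/n^2)=-2\log r+o(1)
\]
and $\log k\ge r\log(n/r-1)=(1-o(1))r\log r$. Thus $v=(1+o(1))r^2k\le k(\log k)^2$.

Let $A$ consist of the sets that meet $\{1,2,3,4\}$ in $\{1,2\}$ or $\{3,4\}$, and let $B$ consist of those that meet it in $\{1,3\}$ or $\{2,4\}$. No edge joins $A$ to $B$. Each of them induces the bipartite double of $K(n-4,r-2)$, which is connected. Finally, $a=b=(2+o(1))(r/n)^2v=(8+o(1))(\log r)^2k$.
\end{proof}

\section{Disconnecting graphs in arbitrary schemes}

Theorem \ref{primitive} needs primitivity. For example, the tensor product of a hexagon and $K_m$ has valency $2m-2$, and it is cut into two halves by deleting $2m$ vertices. In this section, we prove that all small cuts with two large sides arise from blow-ups of this kind.

The classes of a system $H$ are the vertices of a \emph{quotient scheme}, whose relations are the images of the original relations (see \cite[Section 2.4]{BCN}). If no class is linked to itself, then the linked pairs form a connected graph $\overline G$ in the quotient scheme. In the notation of Lemma \ref{linked}, it has valency $d=k/(\rho m)$. We then call $G$ an \emph{$\eta$-uniform blow-up of $\overline G$ with density $\rho$} if
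\begin{equation}\label{uniform}
\big|e(X,Y)-\rho|X||Y|\big|\le\eta\rho m^2
\end{equation}
whenever $X$ and $Y$ are subsets of two linked classes.

\begin{theorem}\label{structure}
For all $K\ge1$ and $\eta\in(0,1)$, there is a number $D=D(K,\eta)$ such that the following holds. Let $G$ be a connected graph of valency $k$ in a scheme, and let $(A,S,B)$ be a separation with $|S|\le Kk$ and $|A|,|B|\ge k/K$. Then there is a system, with classes of size $m$, such that:
\begin{enumerate}[(i)]
\item $G$ is an $\eta$-uniform blow-up of a graph $\overline G$ of valency $d\le D$, with density $\rho\ge\frac12(28K)^{-3}$;
\item there is a set $\overline S$ of classes, each having at least $(1-\eta)m$ vertices in $S$, which disconnects $\overline G$ or contains the neighborhood of a vertex of $\overline G$;
\item $|S|\ge(1-\eta)dm=(1-\eta)k/\rho$.
\end{enumerate}
\end{theorem}

For part (iii), we use the theorem of Li and Zhang \cite[Theorem 1]{LZ}: \emph{a connected graph of valency $d$ in an association scheme has vertex-connectivity $d$}. We also need to know that the relations with small $\nu(R)$ together generate a system with small $\nu(H)$, however many of them there are. This is similar in spirit to Bogolyubov's lemma.

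\begin{lemma}\label{generate}
Let $0<\omega_0\le\omega$ and $0<\beta\le\omega_0/4$. If $H$ is the system generated by all relations $R$ with $\nu(R)\le\beta^2\omega_0/4$, then $\nu(H)\le\beta$.
\end{lemma}
\begin{proof}
We add the generators one at a time and show that $\nu\le\beta$ at every stage. At the start, the classes are singletons and $\nu=0$. Let $H'$ be the system at a later stage. By induction, $\nu(H')\le\beta+\beta^2\omega_0/4\le\omega_0/2$, so $\rho(H')\ge\omega_0/2$ by \eqref{rhonu}. Fix a vertex $x$, and let $U$ be the union of the classes of $H'$ that meet $N(x)$. Lemma \ref{linked} gives $|U|=k/\rho(H')\le2k/\omega_0$.

Let $M$ be the principal submatrix of $P^2$ on $U$, viewed as an operator on the vectors supported on $U$. Let $f$ be an eigenvector of $M$ with eigenvalue $\theta>\beta$, and let $R$ be a generator of $H'$. The set $U$ is a union of components of $R$, and $E_R$ commutes with $P^2$. Therefore $E_R$ preserves the vectors supported on $U$ and commutes with $M$. So $f'=(I-E_R)f$ satisfies $Mf'=\theta f'$. By Lemma \ref{mixing},
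\[
\theta\|f'\|^2=\|Pf'\|^2=\|(I-E_R)Pf'\|^2\le\Big(\frac{2\nu(R)}{\omega_0}\Big)^{1/2}\|f'\|^2\le\beta\|f'\|^2 .
\]
Hence $f'=0$. This holds for every generator, so $f$ is constant on the classes of $H'$.

The vector $g=(I-E_{H'})\one_{N(x)}$ is supported on $U$ and is orthogonal to all such eigenvectors $f$. It follows that $\|Pg\|^2\le\beta\|g\|^2\le\beta k$. On the other hand, $\|Pg\|^2=k^2\big((I-E_{H'})P^4\big)(x,x)=k\nu(H')$. Thus $\nu(H')\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Put
\[
\omega_0=(28K)^{-3},\qquad\xi=\min\Big(\frac\eta2,\ \frac{\omega_0}{2(1+K^2)}\Big),\qquad\zeta=\frac{\xi^2}2 .
\]
By Lemma \ref{doubling}, $\omega\ge\omega_0$ and \eqref{XW} holds with $L=28K$. For $0<\beta\le\omega_0/4$, let $H(\beta)$ be the system in Lemma \ref{generate}. Then $\nu(H(\beta))\le\beta$ and $\rho(H(\beta))\ge\omega_0/2$. By Proposition \ref{cluster}, its classes have size at least $k/D_0(\beta)$, where $D_0(\beta)$ depends only on $K$ and $\beta$.

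We first find a system that satisfies \eqref{uniform} with $\zeta$ in place of $\eta$. We use an iteration like the one in the strong regularity lemma of \cite{AFKS}. Let $\beta_1=\omega_0/4$, and choose $0<\beta_{i+1}\le\beta_i$ recursively, depending only on $K$ and $\eta$, so that
\begin{equation}\label{betas}
D_0(\beta_i)\,(2\beta_{i+1}/\omega_0)^{1/4}\le\zeta\omega_0/4 .
\end{equation}
The system $H(\beta_{i+1})$ refines $H(\beta_i)$, so the numbers $\rho(H(\beta_i))$ form a nondecreasing sequence in $[\omega_0/2,1]$. Hence there is an index $i$, bounded in terms of $K$ and $\eta$, for which $H=H(\beta_i)$ and $H'=H(\beta_{i+1})$ satisfy
\[
\rho:=\rho(H)\ge(1-\zeta/2)\rho',\qquad\text{where }\rho':=\rho(H').
\]
Let $m$ be the size of a class of $H$. Then $k/D_0(\beta_i)\le m\le k/\rho\le2k/\omega_0$. The number $d=k/(\rho m)$ is at most $2D_0(\beta_i)/\omega_0$, which is bounded in terms of $K$ and $\eta$.

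Let $C$ and $C'$ be linked classes of $H$, and let $X\subseteq C$ and $Y\subseteq C'$. By Lemma \ref{linked}, the block of $kPE_{H'}$ on $C\times C'$ has entries $0$ and $\rho'$, and its row sums are $\rho m$. So a fraction $1-\rho/\rho'\le\zeta/2$ of its entries are zero. Subtract $\rho$ from every entry. The resulting matrix has total sum $0$, and its negative entries add up to at least $-\zeta\rho m^2/2$. Therefore
\[
\big|k\,\one_X^{\top}PE_{H'}\one_Y-\rho|X||Y|\big|\le\zeta\rho m^2/2 .
\]
By \eqref{mix} and \eqref{betas},
\[
\big|e(X,Y)-k\,\one_X^{\top}PE_{H'}\one_Y\big|\le km\Big(\frac{m\beta_{i+1}}k\Big)^{1/4}\le\frac{\zeta\omega_0m^2}4\le\frac{\zeta\rho m^2}2 .
\]
Adding these two inequalities proves \eqref{uniform} with $\zeta$ in place of $\eta$.

Next, we pass the separation to the classes of $H$. Call a class \emph{$A$-heavy} if it contains at least $\xi m$ vertices of $A$, and define \emph{$B$-heavy} in the same way. Since $\xi^2>\zeta$ and $e(A,B)=0$, no $A$-heavy class is linked to a $B$-heavy class.

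We claim that classes of both kinds exist. Suppose that $A$ meets exactly $t$ classes. Linking is symmetric and regular, so at least $t$ classes are linked to one of these. Each such class has at least $\rho m$ vertices in $A\cup S$. Hence $t\rho m\le a+s\le(1+K^2)a$, and some class contains at least $a/t\ge\rho m/(1+K^2)\ge\xi m$ vertices of $A$. The same argument applies to $B$.

If some class were linked to itself, then every edge would lie inside a class. As $G$ is connected, there would be only one class, and it would be both $A$-heavy and $B$-heavy. This is impossible, so $\overline G$ is defined and (i) holds.

Let $\overline S$ be the set of classes that are neither $A$-heavy nor $B$-heavy. Each has at least $(1-2\xi)m\ge(1-\eta)m$ vertices in $S$. If some class is heavy for both $A$ and $B$, then its $d$ neighbors in $\overline G$ belong to $\overline S$. Otherwise, $\overline S$ separates the $A$-heavy classes from the $B$-heavy classes, and $|\overline S|\ge d$ by the theorem of Li and Zhang. This proves (ii) and (iii).
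\end{proof}

\section{Brouwer's Conjecture for association schemes}

Call $S$ a \emph{restricted cut} if $G\setminus S$ has at least two non-singleton components. As in \cite{CKL}, let $\kappa_2(G)$ be the least size of a disconnecting set that leaves only non-singleton components. Such a set is a restricted cut, so lower bounds for restricted cuts apply to $\kappa_2(G)$.

Given a restricted cut $S$, let $A$ be a smallest non-singleton component of $G\setminus S$, and let $B=V\setminus(A\cup S)$. Then $a\le b$. The following count is the one used in \cite[Section 2]{CKL}.

\begin{lemma}\label{local}
With this notation, $a\ge2k-\lambda-s$. If $s\le2k-\lambda-2$, then either $S$ is the neighborhood of an edge or $a\ge k-\lambda-\max(\lambda,\mu)+2$.
\end{lemma}
\begin{proof}
If $xy$ is an edge in $A$, then $A\cup S$ contains the $2k-\lambda$ vertices of $N(x)\cup N(y)$. This gives the first claim, and also the second when $a=2$. If $a\ge3$, then $A$ contains a path $x,y,z$, not necessarily induced, and
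\begin{equation}\label{triple}
|N(x)\cup N(y)\cup N(z)|\ge3k-2\lambda-\max(\lambda,\mu).
\end{equation}
The left side is at most $a+s$.
\end{proof}

\begin{theorem}\label{asymptotic}
Let $G$ be a graph of sufficiently large valency $k$ in a primitive scheme, and let $S$ be a restricted cut of $G$. Then
\[
|S|>2k-\lambda-\frac k{(\log k)^c}.
\]
If $\lambda+\max(\lambda,\mu)\le k-k/(\log k)^c$, then $|S|\ge2k-\lambda-2$, and equality holds only if $S$ is the neighborhood of an edge.
\end{theorem}
\begin{proof}
We may assume that $s\le2k-\lambda-2$. For large $k$, Theorem \ref{primitive} gives $a<k/(\log k)^c$. Both statements now follow from Lemma \ref{local}.
\end{proof}

The next theorem does not assume primitivity. For large $k$, part (i) extends \cite[Theorem 2.1]{CKL} from strongly regular graphs to all schemes.

\begin{theorem}\label{exact}
For every $\varepsilon\in(0,1/2)$, there are $k_1$ and $D$ such that the following statements hold for every connected graph $G$ of valency $k\ge k_1$ in a scheme.
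\begin{enumerate}[(i)]
\item If $\max(\lambda,\mu)\le(1/2-\varepsilon)k$, then $\kappa_2(G)=2k-\lambda-2$, and the restricted cuts of minimum size are exactly the neighborhoods of edges.
\item If $G$ has a restricted cut with at most $2k-\lambda-\varepsilon k$ vertices, then $G$ is an $\varepsilon$-uniform blow-up, with density greater than $1/2$, of a graph of valency at most $D$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $K=1/\varepsilon$ and $\eta=\varepsilon/3$. Take $D=D(K,\eta)\ge1$ from Theorem \ref{structure}, and let $k_1=2D/\varepsilon$.

(i) The graph is not complete, so it contains an induced path of length two. By \eqref{triple}, $v>2k-\lambda$. Hence, for any edge $xy$, some vertex lies outside $N(x)\cup N(y)$. Each such vertex has at most $2\mu<k$ neighbors in that set. So deleting $N(\{x,y\})$ disconnects $G$ and leaves no singleton.

Now suppose that $S$ is a restricted cut with $s\le2k-\lambda-2$ that is not the neighborhood of an edge. Lemma \ref{local} gives $a\ge2\varepsilon k$, so Theorem \ref{structure} applies. Its classes are cocliques of size $m=k/(\rho d)\ge k/D\ge2$. Fix a vertex $x$ in a class $C$. By Lemma \ref{linked}, each neighbor of $x$ has $\rho m-1$ further neighbors in $C$. Thus $(m-1)\mu\ge k(\rho m-1)$, which implies $\mu\ge\rho k-k/m\ge\rho k-D$. It follows that
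\[
\rho\le\frac12-\varepsilon+\frac Dk\le\frac{1-\varepsilon}2 .
\]
Theorem \ref{structure}(iii) then gives $s\ge(1-\eta)k/\rho>2k$, a contradiction.

(ii) Lemma \ref{local} gives $a\ge\varepsilon k$, so Theorem \ref{structure} applies again. From $(1-\varepsilon/3)k/\rho\le s\le(2-\varepsilon)k$, we get $\rho>1/2$.
\end{proof}

The constant $1/2$ in part (i) cannot be increased for either parameter. The triangular graphs $T(n)$ with $n\ge6$ have $\lambda=k/2$ and $\mu=4$, and they violate Brouwer's Conjecture \cite{CKK}. For $\mu$, let $u\ge2$ be a power of $2$, and let $\Gamma$ be the complement of the elliptic affine polar graph over $\mathbb F_2$ on $4u^2$ vertices. It is strongly regular with parameters $(4u^2,2u^2+u,u^2+u,u^2+u)$. The tensor product of a hexagon and $\Gamma$ is a connected graph in the product scheme, with $k=4u^2+2u$, $\lambda=0$ and $\mu=k/2+u$. Deleting the $8u^2<2k-2$ vertices that lie over two opposite vertices of the hexagon leaves two copies of the bipartite double of $\Gamma$.

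\section{Final Remarks}

The symmetrization of a commutative association scheme is a symmetric scheme, so our results also cover the undirected graphs underlying the relations of a commutative scheme. The theorem of Li and Zhang \cite{LZ} holds without commutativity, but our proof of Proposition \ref{walk} does not. It uses a common eigenspace of $R$ and $T$, and it interchanges $o$ and $x$ to obtain \eqref{submart}. We do not know whether Theorem \ref{primitive} is true for all primitive coherent configurations.

We made no effort to optimize the constants. By Theorem \ref{primitive} and Proposition \ref{kneser}, the supremum of the admissible exponents $c$ lies between $1/250$ and $2$. Our value of $k_0$ is very large, and our bound for $D(K,\eta)$ is of tower type. For strongly regular graphs, the results of Zhang and Li \cite{ZL} hold for all $k\ge3$ and are sharper than Theorem \ref{exact}(i). It would be interesting to know whether that theorem remains true for all $k\ge3$ under the hypothesis $\max(\lambda,\mu)<k/2$.

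Some error term is necessary in Theorem \ref{asymptotic}, because of the counterexamples in \cite{CKK}. We do not know whether it can be reduced to $O(k^{1-\delta})$ for an absolute constant $\delta>0$. By Theorem \ref{primitive}, this is now a question about the neighborhoods of connected sets with $o(k)$ vertices.

\end{document}
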